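\documentclass[11pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
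\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{N}

\title[Integral points on degree one del Pezzo surfaces]{A short proof of Woo's asymptotic for integral points on degree one del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Woo proved an asymptotic formula for the number of points of bounded height on the surface
$$y^2=x^3+AxQ(u,v)^2+BQ(u,v)^3$$
that are integral with respect to the singularity. We give a self-contained proof, which also improves the saving in the error term from $(\log T)^{10^{-8}}$ to $(\log T)^{1/300}$.

The main simplification is to average the point at which the hyperbola method is cut. This replaces Hooley's twisted $\Delta$-function by an $L^q$ norm with $q$ fixed, whose mean square follows from one recursion. No automorphic forms, genus theory or Nair-type theorems are used, and all factorization types of the underlying quartic forms are treated together.
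\end{abstract}

\maketitle

\section{Introduction}

In 1914, Mordell \cite{Mordell} found that integral points on the quadratic twists of an elliptic curve can be read off from the covariants of finitely many binary quartic forms. Woo \cite{Woo} has used this to count points on a family of singular del Pezzo surfaces of degree one. The purpose of this paper is to give a short proof of her theorem.

Fix integers $A,B$ with $4A^3+27B^2\neq0$ and a positive-definite integral binary quadratic form $Q$ of discriminant $\Delta$. Put $K=\Q(\sqrt\Delta)$. We do not assume that $Q$ is primitive or that $\Delta$ is fundamental. The surface in question is
$$S_{A,B,Q}:\quad y^2=x^3+AxQ(u,v)^2+BQ(u,v)^3$$
in $\bP(2,3,1,1)$. Manin's conjecture for its rational points is open. Munshi \cite{Munshi} and Le Boudec \cite{LeBoudec} proved upper bounds in subfamilies. Colpo, Derenthal and Hwang \cite{CDH} recently counted the rational points on a degree one surface with singularities of a different kind.

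The singular locus of $S_{A,B,Q}$ is $x=y=Q(u,v)=0$. The points that avoid it modulo every prime are counted by
$$N(T)=\#\left\{(x,y,u,v)\in S_{A,B,Q}(\Z):
\begin{array}{c} yQ(u,v)\neq0,\quad \gcd(x,Q(u,v))=1,\\
\max(|x|^{1/2},|y|^{1/3},Q(u,v)^{1/2})\le T\end{array}\right\}.$$
Write $\calF(A,B)$ for a set of representatives of the $\SL_2(\Z)$-classes of integral binary quartics with invariants $I=-4A$ and $J=-4B$ (see \S\ref{sec:syzygy}).

\begin{defn}
Following \cite{Woo}, we say that $(A,B,Q)$ is \textbf{disassociated} if no $F\in\calF(A,B)$ has a splitting field containing $K$.
\end{defn}

\begin{thm}\label{thm:main}
If $(A,B,Q)$ is disassociated, then there is a constant $c_{A,B,Q}$ such that
$$N(T)=c_{A,B,Q}T+O_{A,B,Q}\big(T(\log T)^{-1/300}\big)\qquad(T\to\infty).$$
\end{thm}

\begin{remark}
With $10^{-8}$ in place of $1/300$, this is \cite[Theorem 1.4]{Woo}. The discriminant condition is printed there as $4A^3-27B^2\ne0$, but the change of sign loses no cases. Indeed, if $4A^3+27B^2=0$ and $A\neq0$, then $(A,B)=(-3t^2,2t^3)$ with $t\in\Z$, and the form $12ty^2(x^2-\Delta y^2)$ shows that $(A,B,Q)$ is not disassociated.
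\end{remark}

Let $r_Q(n)$ be the number of representations of $n$ by $Q$. As in \cite{Woo}, Mordell's parameterization reduces Theorem \ref{thm:main} to a correlation sum.

\begin{thm}\label{thm:corr}
Let $F\in\Z[x,y]$ be a quartic form of nonzero discriminant such that $K\not\subset\Q(\theta)$ for every root $\theta$ of $F(t,1)$. Let $\calR\subset\R^2$ be a bounded semialgebraic set on which $F>0$, and fix a residue class $\alpha\in(\Z/M_0\Z)^2$. Then there is a constant $c$ such that
$$\sum_{\substack{\bm\in X\calR\ \mathrm{primitive}\\ \bm\equiv\alpha\bmod M_0}}r_Q(F(\bm))=cX^2+O\big(X^2(\log X)^{-1/300}\big).$$
\end{thm}

Sums of this kind go back to Daniel \cite{Daniel}. For $Q=u^2+v^2$ they were evaluated one factorization type at a time, by Heath-Brown \cite{HB}, de la Bret\`eche and Browning \cite{BB}, de la Bret\`eche and Tenenbaum \cite{BTManin}, and Destagnol \cite{Destagnol}. Woo \cite{WooCh,Woo} treated other forms $Q$, including some cases with $K\subset\Q(\theta)$. Those cases play no part in Theorem \ref{thm:main} and we do not consider them. For the divisor function along $x^4+y^4$, Leung and Pandey \cite{LP} have obtained a power saving by much deeper methods.

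The proof in \cite{Woo} rests on four substantial inputs. They are \S\S8--11 of \cite{WooCh}, the mean square bound of \cite{BTosc} for Hooley's twisted function $\Delta(n,\chi)$, the Nair-type theorem of \cite{BTsieve}, and the results on base change in \cite{WooBC}. We use none of them. Apart from classical algebraic number theory and invariant theory, we quote only the five textbook facts in \S\ref{sec:notation}. Three changes make this possible.

\begin{enumerate}
\item The function $\Delta(n,\chi)$ is a supremum of short character sums over the divisors of $n$. To bound it by moments, as in \cite{BTosc,Sofos}, one discards the integers with two very close divisors and varies the order of the moment during an induction. We average the cut in the hyperbola method, so that only an \emph{integral} of the short sums occurs. A fixed $L^q$ norm then suffices, and Lemma \ref{lem:moment} bounds it in less than a page.
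\item All factorization types of $F$ are handled by expanding the single product \eqref{eq:Pi}. Linear factors cost only a few lines in the level of distribution.
\item We sort the characters of $K$ by asking whether a two-dimensional representation of a finite group becomes reducible over the root fields of $F$. This replaces both genus theory and automorphic base change. It also covers a case that the argument in \cite{Woo} passes over; see \S\ref{sec:example}.
\end{enumerate}

The general plan is inherited from earlier work. Counting in lattices and switching to complementary divisors follow Daniel \cite{Daniel}. Applying Cauchy's inequality to the middle divisors is an idea of Hooley \cite{Hooley}, used in \cite{HB,BTManin}. Taking absolute values in the cuspidal part follows \cite{HBeq,WooCh}, and our reducibility criterion is the Galois counterpart of the base change criterion in \cite{WooBC}. The sources of the individual lemmas are given in \S\ref{sec:lemmas}.

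\section{The syzygy for binary quartics}\label{sec:syzygy}

\subsection{Mordell's parameterization}
In this section an integral quartic is a form $F=as^4+4bs^3t+6cs^2t^2+4dst^3+et^4$ with $a,\dots,e\in\Z$. Its invariants are
$$I=ae-4bd+3c^2,\qquad J=ace+2bcd-ad^2-b^2e-c^3,$$
and its discriminant is $2^8(I^3-27J^2)$. The $\SL_2$-covariants $H_F=(F_{st}^2-F_{ss}F_{tt})/144$ and $T_F=(F_t\,\partial_sH_F-F_s\,\partial_tH_F)/8$ have integer coefficients and degrees $4$ and $6$. Put
\begin{equation}\label{eq:xyn}
n=F(1,0)=a,\qquad x=H_F(1,0)=b^2-ac,\qquad 2y=T_F(1,0)=a^2d-3abc+2b^3.
\end{equation}
Direct expansion gives
\begin{align}
4y^2&=4x^3-Ixn^2-Jn^3,\label{eq:syz}\\
n^3F(s,1)&=z^4-6xz^2+8yz-3x^2+In^2,\qquad z=ns+b.\label{eq:complete}
\end{align}
The first identity is the syzygy of Cayley and Hermite.

When $(I,J)=(-4A,-4B)$ we have $I^3-27J^2\ne0$. Hence $\calF(A,B)$ is finite \cite{Mordell}, and so is each stabilizer $\Aut(F)\subset\SL_2(\Z)$. The following lemma is due to Mordell, and in this precise form to Duke \cite{Duke}. We prove it in \S\ref{sec:paramproof}.

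\begin{lemma}\label{lem:param}
The map $F\mapsto(x,y,n)$ is a bijection from the integral quartics with $(I,J)=(-4A,-4B)$, $a>0$ and $\gcd(a,b)=1$, taken up to the substitutions $s\mapsto s+jt$ with $j\in\Z$, onto the integer solutions of $y^2=x^3+Axn^2+Bn^3$ with $n>0$ and $\gcd(x,n)=1$.
\end{lemma}

\subsection{Deducing Theorem \ref{thm:main} from Theorem \ref{thm:corr}}
Up to the substitutions $s\mapsto s+jt$, the forms equivalent to $F$ correspond to the $\Aut(F)$-orbits of primitive vectors. A finite subgroup of $\SL_2(\Z)$ acts freely on nonzero vectors. So Lemma \ref{lem:param} gives
$$N(T)=\sum_{F\in\calF(A,B)}\frac1{\#\Aut(F)}\sum_{\substack{\bm\in T^{1/2}\calR_F\ \mathrm{primitive}\\ \gcd(F(\bm),H_F(\bm))=1}}r_Q(F(\bm)),$$
where $\calR_F=\{0<F\le1,\ |H_F|\le1,\ 0<|T_F|\le2\}$.

Suppose that $F$ and $H_F$ have a common nontrivial zero over $\R$ or over $\mathbb F_p$. Moving it to $(1,0)$ gives $a=b=0$, so $I^3-27J^2$ vanishes in that field. It follows that $\calR_F$ is bounded, and that for primitive $\bm$ the gcd condition depends only on $\bm$ modulo $I^3-27J^2$. Apply Theorem \ref{thm:corr} with $X=T^{1/2}$ to each form and each residue class. \qed

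\subsection{Proof of Lemma \ref{lem:param}}\label{sec:paramproof}
By \eqref{eq:syz}, $y$ is an integer and $(x,y,n)$ is a solution of the required kind. We have $2(y-bx)=a(ad-bc)$. If $a$ is even then so is $c$, because $I$ is even. For either parity of $a$ it follows that $y\equiv bx\bmod n$. Thus $(x,y,n)$ determines $b$ modulo $n$, and \eqref{eq:complete} shows that the map is injective.

Conversely, given a solution, choose $b$ with $bx\equiv y\bmod n^3$. Then $x(b^2-x)\equiv An^2\bmod n^3$, so $n^2\mid b^2-x$. Therefore
\begin{align*}
b^3-3xb+2y&\equiv b(b^2-x)\equiv0\bmod n^2,\\
b^4-6xb^2+8yb-3x^2-4An^2&\equiv(b^2-x)^2+4x(b^2-x)-4An^2\equiv0\bmod n^3.
\end{align*}
These congruences say that \eqref{eq:complete}, with $-4A$ in place of $I$, defines an integral quartic $F$. Comparing coefficients shows that $F$ satisfies \eqref{eq:xyn} and has $I=-4A$. Then \eqref{eq:syz} gives $J=-4B$. \qed

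\section{Correlating a quadratic form with a quartic form}

We now prove Theorem \ref{thm:corr}. Lemmas \ref{lem:sieve}, \ref{lem:lod} and \ref{lem:moment} are stated where they are needed and proved in \S\ref{sec:lemmas}.

\subsection{Notation and standard facts}\label{sec:notation}
After a substitution in $\SL_2(\Z)$ we may assume that $F(1,0)\ne0$. By rescaling $X$ and cutting $\calR$ into pieces, we may assume that $\calR$ lies in the unit disc and in one connected component $\Omega$ of $\{F\neq0\}\subset\R^2$. Implied constants may depend on $F,Q,\calR,M_0$ and on a small $\eps>0$.

\begin{itemize}
\item $X$ is large and $L=\log X$. The functions $\tau$ and $\omega$ count divisors and distinct prime factors.
\item $\chi$ is the quadratic character of $K$, and $r_K(n)=\sum_{d\mid n}\chi(d)$.
\item $F=F_1\cdots F_\ell$ with $F_i\in\Z[x,y]$ irreducible over $\Q$. We fix a root $\theta_i$ of $F_i(t,1)$ and put $K_i=\Q(\theta_i)$ and $G_i=\Gal(\overline\Q/K_i)$. By hypothesis, $\chi$ is nontrivial on each $G_i$.
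\item $W=|6M_0F(1,0)\operatorname{disc}(F)Q(1,0)\Delta|$. Note that $\sum_{k\mid W^\infty}\tau(k)k^{-\eps}\ll1$.
\item $\calP(X)$ is the set of primitive $\bm\in\Z^2$ with $|\bm|\le X$ and $F(\bm)\ne0$. For such $\bm$ we write
$$|F_i(\bm)|=k_in_i,\qquad k_i\mid W^\infty,\qquad\gcd(n_i,W)=1,\qquad k=k_1\cdots k_\ell.$$
The numbers $n_1,\dots,n_\ell$ are pairwise coprime.
\item $\rho(d)$ and $\rho_i(d)$ count the zeros of $F$ and $F_i$ in $\bP^1(\Z/d\Z)$. They are multiplicative, and bounded on prime powers by Hensel's lemma. For $p\nmid W$, the number $\rho_i(p^\nu)=\rho_i(p)$ counts the degree one primes of $K_i$ above $p$, and $\rho(p)=\sum_i\rho_i(p)\le4$.
\item A point $\nu\in\bP^1(\Z/d\Z)$ gives the lattice $\Lambda(d,\nu)=\Z\nu+d\Z^2$ of index $d$. For each $d$, these lattices partition the primitive vectors.
\item $h_i(a)=\rho_i(a)a^{-1}\prod_{p\mid a}(1+4/p)$ if $\gcd(a,W)=1$, and $h_i(a)=0$ otherwise.
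\end{itemize}

We quote the following facts.

\begin{enumerate}
\item[(F1)] (Chebotarev; see \cite{LO}.) Let $\phi$ be a class function on a finite quotient of $\Gal(\overline\Q/\Q)$ unramified outside $W$, with mean $\mu$ on $G_i$. There are constants $c'$ and $c>0$ such that, for $y\geq 2$,
$$\sum_{p\le y,\ p\nmid W}\frac{\rho_i(p)\phi(\Frob_p)}p=\mu\log\log y+c'+O\big(e^{-c\sqrt{\log y}}\big).$$
\item[(F2)] (Weber; see \cite[VI, \S3]{Lang}.) If $\xi$ is a nontrivial ray class character of a field of degree at most $4$, then $\sum_{\Nm\fa\le y}\xi(\fa)\ll y^{3/4}$.
\item[(F3)] (\cite[Theorem 01]{HT}.) If $g\ge0$ is multiplicative and bounded on prime powers, then for $y\ge2$ we have $\sum_{d\le y}g(d)\ll y(\log y)^{-1}\exp(\sum_{p\le y}g(p)/p)$. In particular $\sum_{d\le y}\rho_i(d)\ll y$.
\item[(F4)] (Davenport \cite{Dav}, applied in a reduced basis.) Let $\calS$ lie in a disc of radius $X$ and be defined by boundedly many polynomial inequalities of bounded degree. If $\bv$ is a shortest nonzero vector of a lattice $\Lambda$, then every translate of $\Lambda$ has $|\calS|/\det\Lambda+O(1+X/|\bv|)$ points in $\calS$.
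\item[(F5)] (Brun's sieve; see \cite[Chapter 6]{IK}.) From the integer points of a square of side $Y\ge z$, remove $w_p\le4p$ classes in $\mathbb F_p^2$ for each prime $5\le p\le z$. Then $O(Y^2\prod_p(1-w_p/p^2))$ points remain.
\end{enumerate}

We also need two well-known geometric observations.

\begin{enumerate}
\item[(G1)] A convex set of area $V$, symmetric about the origin, contains $O(1+V/\det\Lambda)$ primitive vectors from a lattice $\Lambda\subset\Z^2$. Indeed, if there are more than two, then consecutive ones form non-overlapping triangles with the origin, each of area at least $\frac12\det\Lambda$. In particular,
\begin{equation}\label{eq:div}
\#\{\bm\in\calP(X):d\mid F_i(\bm)\}\ll\rho_i(d)(1+X^2/d),
\end{equation}
and the same holds for $F$ and $\rho$.
\item[(G2)] The set $\{|\bm|\le X,\ |F_i(\bm)|\le\eta X^{\deg F_i}\}$ is covered by four convex symmetric sets of area $O(\eta^{1/4}X^2)$. Indeed, if $\eta\le1$, each of its points has $|m_1-\theta m_2|\ll\eta^{1/4}X$ for some root $\theta$.
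\end{enumerate}

\subsection{Decomposing the representation number}
Write $Q=au^2+buv+cv^2$. Then $aQ$ is the norm form on the lattice $\mathfrak l=\Z a+\Z\frac{b+\sqrt\Delta}2\subset\calO_K$, and $\mathfrak l\supset W\calO_K$. Let $k\mid W^\infty$ and $\gcd(n,W)=1$. For an ideal $\fa$ prime to $W$, let $c_k(\fa)$ count the elements of $\mathfrak l$ that generate an ideal $\mathfrak k\fa$ with $\mathfrak k$ integral of norm $ak$. Then $r_Q(kn)=\sum_{\Nm\fa=n}c_k(\fa)$ and $c_k(\fa)\ll\tau(k)$.

Membership of $\mathfrak l$ is a congruence condition modulo $W$, so $c_k(\fa)$ depends only on the ray class of $\fa$ modulo $W$. Expanding in the characters $\psi$ of this ray class group, we get
\begin{equation}\label{eq:decomp}
r_Q(kn)=\sum_\psi c_\psi(k)\lambda_\psi(n),\qquad \lambda_\psi(n)=\sum_{\Nm\fa=n}\psi(\fa),\qquad c_\psi(k)\ll\tau(k).
\end{equation}
The sum in Theorem \ref{thm:corr} is therefore $\sum_\psi\Sigma_\psi$, where
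$$\Sigma_\psi=\sum_{\substack{\bm\in X\calR\ \mathrm{primitive}\\ \bm\equiv\alpha\bmod M_0}}c_\psi(k)\prod_{i=1}^\ell\lambda_\psi(n_i).$$

By Artin reciprocity, $\psi$ is a character of $\Gal(\overline\Q/K)$. Let $\pi$ be the induced two-dimensional representation of $\Gal(\overline\Q/\Q)$. It has finite image and is unramified outside $W$. Its trace vanishes where $\chi=-1$, and
\begin{equation}\label{eq:euler}
\sum_{\nu\ge0}\lambda_\psi(p^\nu)t^\nu=\det(1-t\,\pi(\Frob_p))^{-1}\qquad(p\nmid W).
\end{equation}
Let $\mu_i$ be the mean of $|\tr\pi|$ on $G_i$. By (F1),
\begin{equation}\label{eq:mu}
\sum_{a\le X}h_i(a)|\lambda_\psi(a)|\ll L^{\mu_i}.
\end{equation}

If $\pi$ is irreducible on $G_i$, then $|\tr\pi|^2$ has mean $1$ on $G_i$ and vanishes on half of it. Cauchy's inequality then gives $\mu_i\le1/\sqrt2$. If $\pi$ is reducible on $G_i$, it contains a character $\xi_i$. As $\pi\otimes\chi\cong\pi$, it also contains $\xi_i\chi\ne\xi_i$. In this case
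\begin{equation}\label{eq:split}
\pi|_{G_i}=\xi_i\oplus\xi_i\chi,\qquad\mu_i=1.
\end{equation}
We call $\psi$ \textbf{Eisenstein} if \eqref{eq:split} holds for every $i$, and \textbf{cuspidal} otherwise.

\subsection{The cuspidal characters}
We can afford to lose a factor $L^\eps$, so the following crude upper bound is enough.

\begin{lemma}\label{lem:sieve}
Let $g_0,\dots,g_\ell$ be arithmetic functions with $0\le g_i\le\tau^2$. Suppose that $g_i(ab)\le g_i(a)\tau(b)^2$ whenever $i\ge1$ and $\gcd(a,b)=1$. Then, uniformly in the $g_i$,
$$\frac1{X^2}\sum_{\bm\in\calP(X)}g_0(k)\prod_{i=1}^\ell g_i(n_i)\ll\frac1L+L^\eps\sum_{k\mid W^\infty}\frac{g_0(k)}k\ \prod_{i=1}^\ell\Big(\frac1L\sum_{a\le X}h_i(a)g_i(a)\Big).$$
\end{lemma}

\begin{prop}\label{prop:cusp}
If $\psi$ is cuspidal, then $\Sigma_\psi\ll X^2L^{-1/4}$.
\end{prop}

\begin{proof}
Take $g_0=\tau$ and $g_i=|\lambda_\psi|$ in Lemma \ref{lem:sieve}, and use \eqref{eq:mu}. Every $\mu_i$ is at most $1$, and one of them is at most $1/\sqrt2<3/4$.
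\end{proof}

\subsection{The Eisenstein characters}
We first remove the character.

\begin{lemma}\label{lem:periodic}
There is a power $M$ of $W$ with the following property. Let $\beta\in\Omega$ be primitive, let $k=k(\beta)$, and let $\calC$ be the set of primitive $\bm\in\Omega$ with $\bm\equiv\beta\bmod Mk$. Then each $k_i$ and each $\chi(n_i)$ is constant on $\calC$. If $\psi$ is Eisenstein, then $\lambda_\psi(n_i)=\zeta_i\,r_K(n_i)$ on $\calC$, for constants $\zeta_i$ of modulus $1$.
\end{lemma}

\begin{proof}
Let $\fn_i$ be the part of the fractional ideal $(m_1-\theta_im_2)$ of $K_i$ that is prime to $W$. It has norm $n_i$. If $p^\nu\,\|\,n_i$ with $\nu\geq1$, then $p\nmid m_2$. By the Dedekind--Kummer theorem, the part of $\fn_i$ above $p$ is $\fp^\nu$, where $\fp$ is the degree one prime at which $\theta_i\equiv m_1/m_2$. For Eisenstein $\psi$, \eqref{eq:euler} and \eqref{eq:split} give $\lambda_\psi(p^\nu)=\xi_i(\fp)^\nu r_K(p^\nu)$. Hence $\lambda_\psi(n_i)=\xi_i(\fn_i)r_K(n_i)$.

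The quotient $F(x,y)/(x-\theta_iy)$ is a fixed polynomial, so $v_\fp(\beta_1-\theta_i\beta_2)\le v_\fp(k)+O(1)$ for all $\fp\mid W$. By taking $M$ large, independently of $\beta$, we can therefore make $(m_1-\theta_im_2)/(\beta_1-\theta_i\beta_2)$ as close to $1$ as we like at each $\fp\mid W$. This ratio is totally positive, since $\bm$ and $\beta$ lie in $\Omega$. Thus $k_i$ is constant on $\calC$, and so is the narrow ray class of $\fn_i$ to any prescribed modulus dividing $W^\infty$. By Artin reciprocity, so are $\xi_i(\fn_i)$ and $\chi(n_i)=\chi(\Nm\fn_i)$.
\end{proof}

We call such a set $\calC$ a \textbf{cell of level $k$}. The cells partition the primitive vectors in $\Omega$. Those of level $k$ lie in $\rho(k)\ll1$ lattices of index $k$, so there are $O(k)$ of them.

\begin{prop}\label{prop:eis}
For each cell $\calC$ of level $k$ there is a constant $c_\calC\ll k^{-2}$ such that, uniformly for $k\le L$,
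$$\sum_{\bm\in\calC\cap X\calR}\ \prod_{i=1}^\ell r_K(n_i)=c_\calC X^2+O(X^2L^{-1/140}).$$
\end{prop}

The proof needs two lemmas. The first is a level of distribution. Call $\bd=(d_1,\dots,d_\ell)$ \textbf{admissible} if its entries are coprime to each other and to $W$. For such $\bd$ put
$$d=d_1\cdots d_\ell,\qquad\gamma(\bd)=\frac{\rho_1(d_1)\cdots\rho_\ell(d_\ell)}{d}\prod_{p\mid d}\Big(1+\frac1p\Big)^{-1},\qquad\kappa=\prod_{p\nmid W}\Big(1-\frac1{p^2}\Big).$$
Sums over $\bd$ run over admissible tuples.

\begin{lemma}\label{lem:lod}
Let $1\le D_i\ll X^{\deg F_i/2}$ and $\delta=D_1\cdots D_\ell/X^2$. For each $\bd$, let $\calS_\bd$ be a subset of $X\calR$ cut out by lower bounds for $|F_1|,\dots,|F_\ell|$. Then, uniformly in these sets and in the cell $\calC$ of level $k$,
$$\sum_{D_i\le d_i<2D_i}\Big|\#\{\bm\in\calC\cap\calS_\bd:d_i\mid F_i(\bm)\text{ for all }i\}-\frac{\kappa\gamma(\bd)|\calS_\bd|}{(Mk)^2}\Big|\ll X^2\delta^{1/7}.$$
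\end{lemma}

The second lemma takes the place of Hooley's function. For $u\in\R$ put
$$f_n(u)=\sum_{\substack{d\mid n\\ u-1<\log d\le u}}\chi(d),$$
and let $\|\cdot\|_q$ be the norm of $L^q(\R)$. For coprime $a,b$ we have $f_{ab}(u)=\sum_{d\mid b}\chi(d)f_a(u-\log d)$. Hence $\|f_{ab}\|_q\le\tau(b)\|f_a\|_q$ and $\|f_b\|_q\le\tau(b)$.

\begin{lemma}\label{lem:moment}
For every $\eps>0$ there is an even integer $q$ such that $\sum_{a\le X}h_i(a)\|f_a\|_q^2\ll L^{1+\eps}$ for each $i$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:eis}]
For $n$ prime to $W$, define
$$\sigma(n,s)=\sum_{d\mid n,\ d\le e^s\sqrt n}\chi(d),\qquad\overline\sigma(n,u)=\int_{-1/2}^{1/2}\sigma(n,u+s)\,ds.$$
Pairing $d$ with $n/d$ gives $r_K(n)=\sigma(n,s)+\chi(n)\sigma(n,-s)$ for all but finitely many $s$. Averaging over $s$, we get
$$r_K(n)=(1+\chi(n))\,\overline\sigma(n,0).$$
Since $\chi(n_i)$ is constant on $\calC$, it is enough to sum $\prod_i\overline\sigma(n_i,0)$. Define $U$ by $e^U=L^{1/18}$, and put
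\begin{equation}\label{eq:Pi}
\Pi(\bm)=\prod_{i=1}^\ell\big(\overline\sigma(n_i,0)-\overline\sigma(n_i,-U)\big)=\prod_{i=1}^\ell\int_{-U}^0f_{n_i}\big(\tfrac12\log n_i+u+\tfrac12\big)\,du.
\end{equation}
We shall evaluate every term in the expansion of the first product except the one we want. The second product will show that $\Pi$ is small on average.

\smallskip
\emph{Step 1: the singular series.} There is a constant $\mathfrak S$ such that, for all $Y_i>0$,
\begin{equation}\label{eq:sing}
\sum_{d_i\le Y_i}\chi(d)\gamma(\bd)=\mathfrak S+O\Big(\sum_i(1+Y_i)^{-1/4}\Big).
\end{equation}
Indeed, comparing Euler factors shows that $\sum_\bd\chi(d)\gamma(\bd)\prod_id_i^{-z_i}$ is the product of the Hecke $L$-functions of $\chi\circ\Nm_{K_i/\Q}$ at $1+z_i$ and a multiple Dirichlet series that converges absolutely for $\Re z_i\ge-1/4$. These characters are nontrivial. By (F2), the partial sums of their $L$-series at $1$ converge with error $O((1+Y)^{-1/4})$. Now \eqref{eq:sing} follows by convolution.

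\smallskip
\emph{Step 2: the shortened sums.} Let $-U-\frac12\le s_i\le\frac12$, and open the sums $\sigma(n_i,s_i)$. The condition on $d_i$ is $d_i\le Y_i(\bm):=e^{s_i}(|F_i(\bm)|/k_i)^{1/2}$, which is a lower bound for $|F_i(\bm)|$. Summing Lemma \ref{lem:lod} over powers of two $D_i\ll e^{s_i}X^{\deg F_i/2}$ gives
$$\sum_{\bm\in\calC\cap X\calR}\prod_i\sigma(n_i,s_i)=\frac\kappa{(Mk)^2}\int_{X\calR}\ \sum_{d_i\le Y_i(\bm)}\chi(d)\gamma(\bd)\,d\bm+O\big(X^2e^{(s_1+\dots+s_\ell)/7}\big).$$
By (G2), every $Y_i(\bm)$ exceeds $X^{1/3}$ outside a set of area $O(X^2/L)$. So by \eqref{eq:sing} the main term is $c^*X^2+O(X^2/L)$, where $c^*=\kappa\mathfrak S|\calR|/(Mk)^2$ does not depend on the $s_i$.

Now expand the first product in \eqref{eq:Pi}. Each term other than $\prod_i\overline\sigma(n_i,0)$ is, up to sign, an average of products $\prod_i\sigma(n_i,s_i)$ in which some $s_i\le\frac12-U$. The signs of these terms add up to $-1$. Hence
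\begin{equation}\label{eq:reduce}
\sum_{\bm\in\calC\cap X\calR}\prod_i\overline\sigma(n_i,0)=c^*X^2+\sum_{\bm\in\calC\cap X\calR}\Pi(\bm)+O(X^2L^{-1/126}).
\end{equation}

\smallskip
\emph{Step 3: $\Pi$ is rarely nonzero.} By (G1) and (G2), only $O(X^2L^{-1/4})$ vectors in $\calP(X)$ have $|F_1(\bm)|\le X^{\deg F_1}/L$. Let $\mathcal B$ be the set of the other $\bm\in\calC\cap X\calR$ with $\Pi(\bm)\neq0$. For these, $n_1=dd'$ with both factors within a ratio $e^{U+1}$ of $\sqrt{n_1}$. As $k_1\le L$, both factors lie in an interval
$$\mathcal I=\big[X^{\deg F_1/2}L^{-2},\ O(e^UX^{\deg F_1/2})\big].$$
Let $g$ be multiplicative with $g(p)=\sqrt2$ and $g(p^\nu)=2$ for $\nu\ge2$. Then $2^{\omega(d)}2^{\omega(d')}\le g(n_1)^2$, so
$$1\le g(n_1)\sum_{d\mid n_1,\ d\in\mathcal I}2^{-\omega(d)}\qquad(\bm\in\mathcal B).$$
Lemma \ref{lem:sieve} and (F1) give $\sum_{\bm\in\calP(X)}g(n_1)\ll X^2L^{\sqrt2-1+\eps}$. The interval $\mathcal I$ meets $O(\log L)$ dyadic ranges, so \eqref{eq:div} and (F3) give
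$$\sum_{\bm\in\calP(X)}\ \sum_{d\mid n_1,\ d\in\mathcal I}2^{-\omega(d)}\ll\sum_{d\in\mathcal I}\frac{\rho_1(d)}{2^{\omega(d)}}\Big(1+\frac{X^2}d\Big)\ll X^2L^{-1/2}(e^U+\log L).$$
Since $\sqrt2-1-\frac12+\frac1{18}<-0.0302$, Cauchy's inequality yields $\#\mathcal B\ll X^2L^{-0.015}$.

\smallskip
\emph{Step 4: the mean square of $\Pi$.} H\"older's inequality in \eqref{eq:Pi} gives $|\Pi(\bm)|\le U^\ell\prod_i\|f_{n_i}\|_q$. By Lemmas \ref{lem:sieve} and \ref{lem:moment}, it follows that $\sum_{\bm\in\calP(X)}\Pi(\bm)^2\ll X^2L^{6\eps}$. Step 3 and Cauchy's inequality now show that the sum of $\Pi$ in \eqref{eq:reduce} is $O(X^2L^{-0.0075+3\eps})$. This suffices, since $0.0075>1/140$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:corr}}
By Proposition \ref{prop:cusp} we need only evaluate $\Sigma_\psi$ for Eisenstein $\psi$. Put $Y=L^{1/280}$. Apply Lemma \ref{lem:sieve} with $g_0(k)=\tau(k)\mathbf 1_{k>Y}$ and $g_i=|\lambda_\psi|$. By \eqref{eq:mu}, the vectors with $k>Y$ contribute $O(X^2L^\eps Y^{-1+\eps})$.

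The remaining vectors fall into cells of level $k\le Y$, and $\bm\bmod M_0$ is constant on each cell. By Lemma \ref{lem:periodic} and Proposition \ref{prop:eis}, the $O(k)$ cells of level $k$ contribute
$$C_kX^2+O\big(k\tau(k)X^2L^{-1/140}\big),$$
where $C_k\ll\tau(k)/k$ does not depend on $X$. We sum over $k\le Y$ and complete the series, obtaining
$$\Sigma_\psi=X^2\sum_{k\mid W^\infty}C_k+O\big(X^2L^\eps Y^{-1+\eps}+X^2Y^{1+\eps}L^{-1/140}\big).$$
For small $\eps$ the error is $O(X^2L^{-1/300})$. \qed

\section{Proofs of the three lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:moment}}
Expanding a moment after adjoining one prime is the method of Maier and Tenenbaum (see \cite{HT}), and the cancellation of the odd terms is exploited in \cite{BTosc}. We organize the recursion by the largest prime factor, as Koukoulopoulos and Tao do in \cite{KT}.

Write $h=h_i$. All integers in this proof are prime to $W$. Let $t_b$ be the logarithm of the largest prime factor of $b$, with $t_1=1$. Fix an even $q\geq2$, and let $b\le X$. Put $f=f_b$ and $I_j=\int|f|^j\le\tau(b)^j$. Since $f=1$ on $[0,1)$, we have $\|f\|_q\ge1$.

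For $\log p>t_b$ we have $f_{bp}(u)=f(u)+\chi(p)f(u-\log p)$. Hence $\|f_{bp}\|_q^q=2I_q+E(p)$, where
$$E(p)=\sum_{j=1}^{q-1}\binom qj\chi(p)^j\int f(u)^{q-j}f(u-\log p)^j\,du.$$
The concave function $x^{2/q}$ lies below its tangent at $2I_q$, so
\begin{equation}\label{eq:tangent}
\|f_{bp}\|_q^2\le2^{2/q}\|f\|_q^2+\frac{2^{2/q}}q\|f\|_q^{2-q}E(p).
\end{equation}

The step function $f^j$ has supremum and total variation $O(\tau(b)^j)$. Also $\chi$ has mean zero on $G_i$. So for $y\ge t_b$, (F1) and partial summation give
$$\sum_{t_b<\log p\le y}h(p)\chi(p)^jf(u-\log p)^j=\mathbf 1_{2\mid j}\int_{t_b}^yf(u-t)^j\frac{dt}t+O\big(\tau(b)^je^{-c\sqrt{t_b}}\big).$$
The integral is at most $I_j/t_b$. Since $f$ is supported in $[0,L+1]$, H\"older's inequality gives
$$I_jI_{q-j}\le I_2I_{q-2}\ll L^{2/q}\|f\|_2^2\,\|f\|_q^{q-2}\qquad(2\le j\le q-2).$$
Combining these estimates, we find that
\begin{equation}\label{eq:cross}
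\|f\|_q^{2-q}\sum_{t_b<\log p\le y}h(p)E(p)\le O\Big(\tau(b)^qe^{-c\sqrt{t_b}}+\mathbf 1_{q>2}L^{2/q}\frac{\|f\|_2^2}{t_b}\Big).
\end{equation}

For $y\ge1$ put
$$S_q(y)=\sum_{a\le X,\ t_a\le y}h(a)\|f_a\|_q^2.$$
Write each $a>1$ as $bp^\nu$ with $\log p>t_b$, and relax $a\le X$ to $b\le X$. For $\nu\ge2$ use $\|f_a\|_q\le(\nu+1)\|f_b\|_q$. For $\nu=1$ use \eqref{eq:tangent} and \eqref{eq:cross}. The series $\sum_bh(b)\tau(b)^qe^{-c\sqrt{t_b}}$ converges, because $\sum_{t_b\le t}h(b)\tau(b)^q\ll t^{2^q}$. We obtain the recursion
\begin{equation}\label{eq:rec}
S_q(y)\le\sum_{\log p\le y}\big(2^{2/q}h(p)+O(p^{-2})\big)S_q(\log p)+O\Big(1+\mathbf 1_{q>2}L^{2/q}\sum_{b\le X,\ t_b\le y}\frac{h(b)\|f_b\|_2^2}{t_b}\Big).
\end{equation}

Suppose that the last term is $O(Cy^\vartheta)$, with $C\ge1$ and $\vartheta>2^{2/q}$. We claim that $S_q(y)\ll Cy^\vartheta$. Indeed, $S_q(y)\ll1$ for bounded $y$, while (F1) gives
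$$\sum_{\log p\le y}\big(2^{2/q}h(p)+O(p^{-2})\big)(\log p)^\vartheta=\big(2^{2/q}/\vartheta+o(1)\big)y^\vartheta\qquad(y\to\infty).$$
So the finite number $Z=\sup_{y\ge1}S_q(y)/y^\vartheta$ satisfies $Z\le c_1Z+O(C)$ for a constant $c_1<1$. This proves the claim.

For $q=2$ the claim gives $S_2(y)\ll y^{2+\eps/2}$. By dyadic summation, the sum over $b$ in \eqref{eq:rec} is then $O(y^{1+\eps/2})$. Now take $q>4/\eps$, so that $2^{2/q}<1+\eps/2$. The claim gives $S_q(L)\ll L^{2/q}L^{1+\eps/2}\le L^{1+\eps}$. \qed

\subsection{Proof of Lemma \ref{lem:sieve}}
This is a weak form of the Nair-type bound in \cite{BTsieve}. We use Erd\H os's splitting into smooth and rough parts \cite{Erdos} and an inequality of van der Corput and Landreau \cite{Landreau}.

Factor an integer $n\ll X^4$ into primes, and keep merging two factors as long as both are at most $X^{1/8}$. This leaves $O(1)$ factors, each of them prime or at most $X^{1/4}$. Hence, for an absolute constant $C$,
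\begin{equation}\label{eq:vdc}
\tau(n)^4\ll\sum_{w\mid n,\ w\le X^{1/4}}\tau(w)^C.
\end{equation}
With \eqref{eq:div}, this gives $\sum_{\bm\in\calP(X)}\tau(|F(\bm)|)^4\ll X^2L^{O(1)}$.

Let $\log z=L^{1-\eta}$ for a small fixed $\eta>0$. Let $a_i$ be the part of $n_i$ composed of primes up to $z$, and put $a=ka_1\cdots a_\ell$. If $a>X^{1/4}$, then $F(\bm)$ has a $z$-smooth divisor in $(X^{1/4},zX^{1/4}]$. By \eqref{eq:div} and Rankin's trick, the number of such $\bm$ is
$$\ll X^{2-1/(4\log z)}\sum_{d\ z\text{-smooth}}\rho(d)d^{-1+1/\log z}\ll X^2\exp(-L^\eta/4)L^{O(1)}.$$
By Cauchy's inequality, these $\bm$ contribute $O(X^2/L)$ to the sum in the lemma.

For the other $\bm$, \eqref{eq:vdc} shows that the summand is $\ll g_0(k)\prod_ig_i(a_i)\sum_w\tau(w)^C$. Here $w\le X^{1/4}$ runs over the divisors of $F(\bm)$ with no prime factor up to $z$. Fix $k,a_1,\dots,a_\ell$ and $w$. Then $\bm$ lies in one of $\rho(k)\rho(w)\prod_i\rho_i(a_i)$ lattices of index $aw\le X^{1/2}$. Each lattice consists of $aw$ classes modulo $aw$. Moreover, $\bm$ avoids the $\rho(p)(p-1)+1$ zeros of $F$ modulo each $p\le z$ with $p\nmid aW$. Applying (F5) in each class, and then (F1), we see that the number of such $\bm$ is
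$$\ll\frac{X^2}{(\log z)^\ell}\cdot\frac{\rho(w)}{kw}\prod_ih_i(a_i).$$
Finally $\sum_w\tau(w)^C\rho(w)/w\le\prod_{z<p\le X}(1+O(1/p))\ll L^{O(\eta)}$. Sum over $k$ and the $a_i$, and take $\eta$ small in terms of $\eps$. \qed

\subsection{Proof of Lemma \ref{lem:lod}}
The argument is a variant of Daniel's \cite{Daniel}. One upper bound will control both the lattices with a short vector and the imprimitive points.

\smallskip
\emph{Step 1: an upper bound.} We claim that, uniformly for $V,E_1,\dots,E_\ell>0$,
\begin{equation}\label{eq:upper}
\#\{(\bm,e_1,\dots,e_\ell):\bm\in\calP(V),\ e_i\mid F_i(\bm),\ E_i\le e_i<2E_i\}\ll V^2.
\end{equation}
Sort the vectors by the integers $j_i\ge-O(1)$ for which $N_i/2<|F_i(\bm)|\le N_i:=2^{-j_i}V^{\deg F_i}$, and put $j=\max j_i$. Whenever $E_i>\sqrt{N_i}$, replace $e_i$ by $|F_i(\bm)|/e_i$. We may then assume that $e_i\asymp E_i'$ for some $E_i'\le\sqrt{N_i}$.

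The gcd of any two of the $e_i$ divides a fixed resultant. So for given $e_i$, the vector $\bm$ lies in one of $\prod_i\rho_i(e_i)$ lattices of index $\gg\prod_ie_i$. By (G1), (G2) and (F3), the count for given $j_i$ is
$$\ll\sum_{e_i\asymp E_i'}\Big(1+\frac{2^{-j/4}V^2}{e_1\cdots e_\ell}\Big)\prod_i\rho_i(e_i)\ll\prod_i\sqrt{N_i}+2^{-j/4}V^2\ll2^{-j/4}V^2.$$
Summing over the $j_i$ proves \eqref{eq:upper}.

Put $D=D_1\cdots D_\ell$. Let $\Lambda$ run over the lattices $\Lambda(d,\nu)$, indexed by the admissible $\bd$ with $D_i\le d_i<2D_i$ and the $\nu$ with $F_i(\nu)\equiv0\bmod d_i$ for all $i$. There are $O(D)$ of them. Put $\Lambda_t=\Lambda\cap t\Z^2$, which has index $dt^2/\gcd(d,t)$. We claim that
\begin{equation}\label{eq:imprim}
\sum_\Lambda\#\{\bm\in\Lambda_t:|\bm|\le V,\ F(\bm)\ne0\}\ll V^2t^{-2+\eps},\qquad\sum_\Lambda\frac1{\det\Lambda_t}\ll t^{-2+\eps}.
\end{equation}
Write $\bm=s\bm'$ with $\bm'$ primitive and $t\mid s$. Then $\bm'\in\Lambda(d/\gcd(d,s),\nu)$. For given $s$, there are at most $\tau(s)^\ell$ choices for the numbers $\gcd(d_i,s)$. By \eqref{eq:upper} with $e_i=d_i/\gcd(d_i,s)$, there are then $O(V^2/s^2)$ choices for $(\bm',\bd)$. By Hensel's lemma, these leave at most $4^{\omega(s)}$ choices for $\nu$. Summing over $s$ proves the first bound. The second follows from it on letting $V\to\infty$.

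\smallskip
\emph{Step 2: shortest vectors.} Let $\bv_\Lambda$ be a shortest nonzero vector of $\Lambda$, so that $|\bv_\Lambda|\ll\sqrt D\ll X$. By \eqref{eq:imprim} with $t=1$ and dyadic summation, the lattices with $F(\bv_\Lambda)\ne0$ contribute $O(\sqrt D)$ to $\sum_\Lambda1/|\bv_\Lambda|$.

If $F(\bv_\Lambda)=0$, then $\bv_\Lambda=s\bm'$ for a primitive zero $\bm'$ of a linear factor $F_j$. For $i\ne j$, the number $d_i/\gcd(d_i,s)$ divides $F_i(\bm')$, which divides $W^\infty$. Hence $d_i\mid s$, and $|\bv_\Lambda|\ge d/d_j\ge D/D_j$. These lattices therefore contribute $O(D_j)$. Since $D_j\le D$ and $D_j\ll X^{1/2}$, this is $O((DX)^{1/3})$. Altogether,
\begin{equation}\label{eq:short}
\sum_\Lambda\frac X{|\bv_\Lambda|}\ll X\sqrt D+X(DX)^{1/3}\ll X^2\delta^{1/3}.
\end{equation}

\smallskip
\emph{Step 3: M\"obius inversion.} Fix $\beta\in\calC$. Then
$$\#(\calC\cap\calS_\bd\cap\Lambda)=\sum_{\gcd(t,W)=1}\mu(t)\,\#\{\bm\in\Lambda_t\cap\calS_\bd:\bm\equiv\beta\bmod Mk\}.$$
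On the right we are counting points of a translate of $Mk\Lambda_t\subset\Lambda$. Replace each count by $|\calS_\bd|/((Mk)^2\det\Lambda_t)$. Since
$$\sum_{\gcd(t,W)=1}\frac{\mu(t)\gcd(d,t)}{dt^2}=\frac\kappa d\prod_{p\mid d}\Big(1+\frac1p\Big)^{-1},$$
this produces the main term of the lemma. We bound the error by (F4) and \eqref{eq:short} when $t\le t_0:=\delta^{-1/6}$, and by \eqref{eq:imprim} when $t>t_0$. Summed over all $\Lambda$, it is
$$\ll X^2\big(t_0\delta^{1/3}+t_0^{-1+\eps}\big)\ll X^2\delta^{1/7},$$
as required. \qed

\section{An example}\label{sec:example}

Whether $\psi$ is Eisenstein depends on $F$ as well as on $\psi$, even for disassociated triples. Consider the surface
$$y^2=x^3-x(u^2+14v^2)^2.$$
Every form in $\calF(-1,0)$ has discriminant $2^{14}$, so its splitting field is unramified at $7$. The triple is therefore disassociated.

One of these forms is $F=x^4+6x^2y^2+y^4$, whose root field $K_1$ contains $\sqrt2$. The field $K=\Q(\sqrt{-14})$ has a cyclic class group of order $4$. Its Hilbert class field has degree $8$ over $\Q$ and also contains $\sqrt2$. So $G_1$ acts on the Hilbert class field through a group of order at most $4$, which is abelian. Thus a class group character $\psi$ of order $4$ is Eisenstein. By Lemma \ref{lem:periodic}, we have $\lambda_\psi(F(\bm))=r_K(F(\bm))$ on the cell containing $(1,0)$.

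Characters of order at least $3$ therefore cannot always be placed in the error term, as they are in \cite[\S3.3]{Woo}. The hypothesis on the Hilbert class field in \cite[Theorem 1.7]{Woo} excludes this example, but the hypothesis of \cite[Theorem 1.4]{Woo} allows it. In the proof above these characters simply enter the constant $c_{A,B,Q}$, so the asymptotic holds in the full generality stated there.

\end{document}
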